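# Sharp convergence rates in mean field control with degenerate noise, controlled volatility and memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the value of a centrally controlled $N$-particle system with its mean field limit. The data are only Lipschitz for the 1-Wasserstein distance on $\mathbb T^d$, and may depend on the past of each particle and of the flow of marginals. There is no common noise. For $d\ge3$ we prove the conjectured rate $N^{-1/d}$ for uncontrolled, degenerate, state-dependent noise of rank at least two. The rate is $N^{-1/(d+1/2)}$ for rank at least one, $N^{-1/(d+1)}$ with no rank condition, and $N^{-1/(d+2)}$ when the volatility is controlled. Each of these four rates is optimal in its class.

## 1. Introduction

### 1.1 The problem

Fix $1\le d\le n$, a constant $L\ge1$ and a compact metric space $A$. Let $\pi:\mathbb R^n\to\mathbb T^d$ take the first $d$ coordinates modulo 1. For a function $f$ on $\mathbb T^d$ we write $f(x)$ for $f(\pi x)$. Let $\mathcal W$ be the 1-Wasserstein distance on $\mathcal P(\mathbb T^d)$, and put
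$$\mathcal C=C([0,1];\mathbb R^n),\qquad \mathcal M=C([0,1];\mathcal P(\mathbb T^d)),$$
$$\|x\|_t=\sup_{s\le t}|x_s|,\qquad \rho_t(m,m')=\sup_{s\le t}\mathcal W(m_s,m'_s),\qquad \rho=\rho_1 .$$

**Assumption (H).** The coefficients $b,\sigma$ are Borel on $[0,1]\times\mathcal C\times\mathcal M\times A$, continuous in $a$, and bounded by $L$. For $\varphi\in\{b,\sigma\}$,
$$|\varphi(t,x,m,a)-\varphi(t,x',m',a)|\le L\big(\|x-x'\|_t+\rho_t(m,m')\big).$$
The cost $g:\mathcal C\times\mathcal M\to\mathbb R$ satisfies the same Lipschitz bound with $t=1$.

Given $\boldsymbol\xi=(\xi^1,\dots,\xi^N)\in(\mathbb R^n)^N$, the particle system is
$$dX^i_t=b(t,X^i,\mu^N,\alpha^i_t)\,dt+\sigma(t,X^i,\mu^N,\alpha^i_t)\,dW^i_t,\qquad X^i_0=\xi^i,\qquad \mu^N_t=\frac1N\sum_i\delta_{\pi X^i_t}.$$
The $W^i$ are independent Brownian motions. The $A$-valued controls are progressively measurable for the filtration generated by **all** the $W^i$ and by independent uniform variables $\Theta^i$. Set
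$$V^N(\boldsymbol\xi)=\inf\ \mathbb E\,\frac1N\sum_i g(X^i,\mu^N).$$

The mean field value is $U(\boldsymbol\xi)=\inf_\alpha\mathbb E\,g(X,\mu)$, where
$$dX_t=b(t,X,\mu,\alpha_t)\,dt+\sigma(t,X,\mu,\alpha_t)\,dW_t,\qquad X_0\sim\frac1N\sum_i\delta_{\xi^i},\qquad \mu_t=\operatorname{Law}(\pi X_t).$$
Here $X_0$, $W$ and a uniform variable $\Theta$ are independent, and $\alpha$ is progressively measurable for their filtration. Both equations are well posed by Picard iteration.

A bounded Lipschitz running cost is included by adding a coordinate to the state. This changes $n$ but not $d$.

The convergence problem asks for the order of $\sup_{\boldsymbol\xi}|V^N-U|$.

### 1.2 Previous results

Qualitative convergence is due to Lacker [L] and, with path dependence and common noise, to Djete, Possamaï and Tan [DPT]. Rates without convexity have mostly been studied for the Markovian model on $\mathbb T^d$
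$$dX^i_t=\alpha^i_t\,dt+\varsigma(X^i_t)\,dW^i_t,\qquad \text{cost }\ \int_0^1\Big(\frac1N\sum_i\ell(X^i_t,\alpha^i_t)+\mathsf F(\mu^N_t)\Big)dt+\mathsf G(\mu^N_1). \tag{1}$$

* **Constant nondegenerate noise.** The first algebraic rate is due to Cardaliaguet, Daudin, Jackson and Souganidis [CDJS]. Daudin, Delarue and Jackson [DDJ] improved it, showed that $N^{-1/d}$ cannot be beaten for $d\ge3$, and conjectured this rate. Munoz [M] proved the conjecture and also treated $d=1,2$.
* **Degenerate noise.** The best bounds I know are those of Cecchin, Daudin, Jackson and Martini [CDJM]. They obtain $N^{-1/(3d+19)}$ for even $d$ and $N^{-1/(3d+16)}$ for odd $d$. For constant $\varsigma$ these improve to $N^{-1/(d+7)}$ and $N^{-1/(d+6)}$. They reach the conjectured rate $N^{-1/d}$ when $\varsigma=0$. Munoz's proof uses heat smoothing, and he singles out degenerate noise as an open direction that "seems to require substantially new ideas".

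Both [M] and [CDJM] allow additive common noise. Numerical approximation of path-dependent mean field control is studied in [BCLR]. I know of no earlier sharp rate for Lipschitz data with controlled volatility or path-dependent interaction.

### 1.3 New results

We consider the following cases, each with an exponent $\kappa$.

* **(A)** No further assumption is made, and $\kappa=d+2$.
* **(B$_r$)** Here $r\in\{0,1,2\}$, $d\ge\max(2,r+1)$ and $\kappa=d+1-r/2$. The first $d$ rows of $\sigma$ equal $\varsigma(\pi x_t)$ for an $L$-Lipschitz matrix field $\varsigma$. If $r\ge1$, the $r$-th largest singular value $\mathsf s_r$ of $\varsigma$ satisfies $\int_{\mathbb T^d}\mathsf s_r^{-r}\le L$.
* **(C)** Here $d\ge3$ and $\kappa=d$. The interaction uses only a finite nonempty set of dates $S\subset(0,1]$. That is, (H) holds with $\rho_t(m,m')=\max_{s\in S,\,s\le t}\mathcal W(m_s,m'_s)$, where an empty maximum is zero. In this case $\rho_t$ and $\rho$ always denote these pseudometrics.

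The integral condition in (B$_r$) holds, for some $L$, whenever $\varsigma$ has rank at least $r$ everywhere.

**Theorem 1.** In each case, for all $N$ and $\boldsymbol\xi$,
$$|V^N(\boldsymbol\xi)-U(\boldsymbol\xi)|\le CN^{-1/\kappa}.$$
The constant depends only on $L$, the dimensions and, in case (C), $|S|$.

**Theorem 2.** In each case and for each admissible $d$, there are data independent of $N$ and a constant $c>0$ such that
$$\sup_{\boldsymbol\xi}|V^N(\boldsymbol\xi)-U(\boldsymbol\xi)|\ge cN^{-1/\kappa}\qquad\text{for all large }N.$$
In case (A) the example is uniformly elliptic.

Cases (B$_0$), (B$_2$) and (C) give the following.

**Corollary 3.** Consider (1) with $d\ge3$, controls in a compact set, and $\varsigma,\ell,\mathsf F,\mathsf G$ Lipschitz. Then $|V^N-U|\le CN^{-1/(d+1)}$. If $\varsigma$ has rank at least two everywhere, or if $\mathsf F=0$, then $|V^N-U|\le CN^{-1/d}$.

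The $d\times d$ matrices of rank at most one have codimension $(d-1)^2>d$. So the rank condition holds for a generic smooth $\varsigma$, although such a field may be degenerate on a hypersurface.

For unbounded controls, suppose that restricting to $|a|\le R$ leaves $V^N$ unchanged, with $R$ independent of $N$. This is the usual consequence of the gradient bound $|D_{\xi^i}V^N|\le C/N$; see [M]. Restriction can only increase $U$, so the difficult inequality $U\le V^N+CN^{-1/\kappa}$ carries over.

**What is not proved.** Common noise is not treated. The examples in Theorem 2 with $\kappa>d$ use memory. For the Markovian subclasses of (A), (B$_0$) and (B$_1$), the exact exponent remains open.

### 1.4 Method

The starting point is the idea behind the particle method of Bernou and Liu [BL] for uncontrolled equations. When memory enters through the flow of marginals, that flow can be replaced by finitely many marginals on a time grid. Synchronous coupling propagates the error, and the grid is balanced against $N$. We use this reduction at all dyadic scales at once, together with the Gaussian smoothing that [BL] take from Horowitz and Karandikar [HK]. At accuracy $\delta$, a flow is then described by $O(\delta^{-\kappa})$ bits.

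For each description, a Lagrange multiplier decouples the particles, as in weakly coupled control [AM]. The resulting one-particle value processes have nonnegative drift under any centralized control, as long as the empirical flow stays near the described one. The relevant description depends on the future noise, so we need a bound uniform over descriptions.

We obtain it by chaining [D], absorbing each fluctuation into the nonnegative drift. This absorption is in the spirit of offset bounds in statistics [LRS]. Our enlargement of the one-particle control set is a form of Krylov's shaking of coefficients [K2].

Below, $C$ denotes constants with the dependence stated in Theorem 1.

## 2. Stability and the easy inequality

An *input* is a progressively measurable $\mathcal M$-valued process $(\nu^t)$. A *controlled path* agrees with a given path $x$ up to a time $s$ and then solves
$$dX_t=b(t,X,\nu^t,\alpha_t)\,dt+\sigma(t,X,\nu^t,\alpha_t)\,dW_t .$$
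For two controlled paths with the same control and noise, the Burkholder–Davis–Gundy (BDG) and Gronwall inequalities give
$$\mathbb E\|X-X'\|_t^2\le C\|x-x'\|_s^2+C\int_s^t\mathbb E\,\rho_u(\nu^u,\nu'^u)^2\,du. \tag{2}$$

Let $g_0$ be the cost obtained by holding every particle at its initial point. Since $b$ and $\sigma$ are bounded, for any controls and inputs,
$$|U-g_0|+\Big\|\frac1N\sum_i g(X^i,\mu^N)-g_0\Big\|_{L^2}\le C. \tag{3}$$
We may therefore assume $N\ge400$.

Put $e_N=N^{-1/d}$ if $d\ge3$, and $e_N=N^{-1/2}\log N$ if $d\le2$. In every case $\kappa>2$ and $e_N\le CN^{-1/\kappa}$.

**Lemma 4.** Let $Z^1,\dots,Z^N$ be independent Itô processes on $\mathbb T^d$ with coefficients bounded by $L$. Put
$$\Xi=\sup_{t\le1}\mathcal W\Big(\frac1N\sum_i\delta_{Z^i_t},\frac1N\sum_i\operatorname{Law}(Z^i_t)\Big).$$
Then $\mathbb P(\Xi>Ce_N)\le CN^{-2}$ and $\mathbb E\,\Xi^2\le Ce_N^2$.

*Proof.* We use the standard dyadic bound (see [FG])
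$$\mathcal W(\mu,\nu)\le C2^{-J}+C\sum_{j\le J}2^{-j}\sum_{R}|\mu(R)-\nu(R)|,$$
where $R$ runs over the dyadic cubes of side $2^{-j}$. At a fixed time, independence and Cauchy–Schwarz bound the mean of the inner sum by $2^{jd/2}N^{-1/2}$. Taking $2^J\asymp N^{1/d}$ bounds the mean distance by $Ce_N$.

Changing one particle changes the distance by at most $C/N$. By McDiarmid's inequality, with probability at least $1-CN^{-2}$ the distance is at most $Ce_N+C\sqrt{\log N/N}\le Ce_N$ at all multiples of $N^{-4}$.

On each grid interval, the oscillation of a particle has sixth moment at most $CN^{-12}$. So all $N^5$ oscillations are at most $N^{-1/2}$, except with probability $CN^{-4}$. The averaged law moves by at most $CN^{-2}$ on each interval. This proves the first claim. The second follows because $\Xi$ is bounded. ∎

**Proof that $V^N\le U+Ce_N$.** Take a mean field control $\alpha(X_0,\Theta,W)$, with state $X$ and flow $\mu$. Give particle $i$ the control $\alpha(\xi^i,\Theta^i,W^i)$. Let $\bar X^i$ solve its equation with $\mu$ in place of $\mu^N$.

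The $\bar X^i$ are independent, and their laws average to the law of $X$. By (2) and Lemma 4, the function $h(t)=\frac1N\sum_i\mathbb E\|X^i-\bar X^i\|_t^2$ satisfies
$$h(t)\le C\int_0^t\big(h(u)+e_N^2\big)\,du .$$
Hence $h(1)+\mathbb E\rho(\mu^N,\mu)^2\le Ce_N^2$, and the two costs differ by at most $Ce_N$. ∎

## 3. Finite descriptions at every scale

Fix $N$ and $\boldsymbol\xi$. Put
$$\delta_k=2^{-k},\qquad \lambda_k=(\delta_k^{-\kappa}/N)^{1/2}.$$
Let $K\ge0$ be the largest integer with $\lambda_K\le1/20$. Since $\kappa>2$,
$$N^{-1/\kappa}\le\delta_K\le CN^{-1/\kappa},\qquad \sum_{k\le K}\lambda_k\le\frac1{10},\qquad \sum_{k\le K}\lambda_k\delta_k\le C\delta_K. \tag{4}$$

Let $\mathcal L$ be the set of 1-Lipschitz functions on $\mathbb T^d$ bounded by $\sqrt d$. Thus $\mathcal W(\mu,\nu)=\max_{f\in\mathcal L}\langle f,\mu-\nu\rangle$.

In case (B$_r$), let $P_t$ be the semigroup of the *reference diffusion* $dZ=\varsigma(Z)\,dW$. Synchronous coupling gives $P_t\mathcal L\subset e^{L^2t}\mathcal L$. In case (A), the reference diffusion is constant in time and $P_t$ is the identity. Define:

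| Case | mesh $\tau_k$ | dates $\mathcal T_k$ | test functions $\mathcal L_k$ | $H_k$ |
|---|---|---|---|---|
| (A) | $\delta_k^2$ | $\tau_k\mathbb Z\cap(0,1]$ | $\mathcal L$ | $\delta_k^{-d}$ |
| (B$_r$) | $\delta_k$ | $\tau_k\mathbb Z\cap(0,1]$ | $e^{L^2\delta_k}P_{\delta_k}\mathcal L$ | $\delta_k^{-d+r/2}$ |
| (C) | $0$ | $S$ | $\mathcal L$ | $\delta_k^{-d}$ |

Each $\mathcal L_k$ is compact, convex and symmetric. Its elements are bounded by $C$ and are $C$-Lipschitz. In all cases
$$|\mathcal T_k|H_k\le C\delta_k^{-\kappa},\qquad \tau_kH_k\le\delta_k^{2-\kappa},\qquad \log|\mathcal T_k|\le CH_k. \tag{5}$$

### 3.1 One date

Say that a set has an *$\eta$-code of length $H$* if it can be split into at most $e^H$ parts of diameter at most $\eta$. Choosing one point in each part gives an $\eta$-net inside the set.

**Lemma 5.** The following sets have $C\delta_k$-codes of length $CH_k$:

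* $\mathcal L_k$, for the uniform norm;
* $\mathcal P(\mathbb T^d)$, for the seminorm $|\mu|_k=\max_{f\in\mathcal L_k}\langle f,\mu\rangle$.

*Proof.* **Step 1: a classical estimate** (compare [KT]). On a fixed cube of $\mathbb R^l$, $l\ge1$, let $BL$ be the set of 1-Lipschitz functions bounded by 1. We claim that two sets have $C\eta$-codes of length $C\eta^{-l}$: the set $BL$ in the uniform norm, and the signed measures of total variation at most 1 in the norm dual to $BL$.

For $\eta\ge1$ a single part suffices. Otherwise, list the $J\asymp\eta^{-l}$ points of a grid of mesh comparable to $\eta$, so that consecutive points are neighbours.

For a function, record its grid values rounded to $\eta\mathbb Z$. There are $C/\eta$ choices for the first value and $C$ for each later one.

For a positive measure, move its mass to the nearest grid points and record the cumulative masses along the list, rounded down to $\mathbb Z/J$. There are at most $4^J$ such monotone sequences. By summation by parts, measures with the same record are within $C\eta+C/J\le C\eta$. For a signed measure, record its positive and negative parts.

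This proves the claim, and with it the lemma in cases (A), (B$_0$) and (C).

**Step 2: freezing the noise.** Consider (B$_r$) with $r\ge1$, and write $\delta=\delta_k$. Tile the torus by cubes $R$ of side $1/\lceil\delta^{-1/2}\rceil$, with centres $x_R$. Put $s_R=\max(\mathsf s_r(x_R),\sqrt\delta)$.

Let $\Gamma_R$ be a centred Gaussian vector with covariance $\varsigma\varsigma^{\mathsf T}(x_R)+\delta I$. By Itô's isometry, for $f\in\mathcal L$ and $x\in R$,
$$P_\delta f(x)=\mathbb Ef(x+\sqrt\delta\,\Gamma_R)+O(\delta).$$
In suitable orthonormal coordinates, $\Gamma_R$ has the law of $(s_R\Gamma,0)+\Gamma'$. Here $\Gamma$ is standard Gaussian in $\mathbb R^r$ and $\Gamma'$ is an independent Gaussian vector.

Split $R$ into at most $Cs_R^{-r}$ cells, each contained in a set
$$\big\{x_c+\sqrt\delta\,(s_Ry,z):\ y\in[0,1]^r,\ z\in[-\sqrt d,\sqrt d]^{d-r}\big\}.$$
Since $\mathsf s_r$ is Lipschitz, $\mathsf s_r\le Cs_R$ on $R$. The total number of cells is therefore at most $C\delta^{-d/2}\int\mathsf s_r^{-r}\le C\delta^{-d/2}$.

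**Step 3: expansion on a cell.** Averaging over $\Gamma'$ gives
$$P_\delta f(x)=c_f+\sqrt\delta\;\mathbb E\tilde f(y+\Gamma,z)+O(\delta),$$
where $|c_f|\le C$, $\tilde f$ is $C$-Lipschitz and $\tilde f(0)=0$. The Gaussian shift formula and the generating function of the Hermite polynomials give
$$\mathbb E\tilde f(y+\Gamma,z)=\sum_{\beta\in\mathbb N^r}\frac{y^\beta}{\beta!}\,\mathbb E\big[\tilde f(\Gamma,z)\,\mathrm{He}_\beta(\Gamma)\big].$$
We have $\mathbb E\,\mathrm{He}_\beta(\Gamma)^2=\beta!$ and $(\beta!)^{-1/2}\le C4^{-|\beta|}$. By Cauchy–Schwarz,
$$P_\delta f(x)=c_f+C\sqrt\delta\sum_\beta4^{-|\beta|}y^\beta h_\beta(z)+O(\delta),\qquad h_\beta\in BL. \tag{6}$$

To code a function, record on each cell the number $c_f$ to accuracy $\delta$. Also record each $h_\beta$ by Step 1, with $\eta=2^{|\beta|}\sqrt\delta$. By (6) this determines $P_\delta f$ within $C\delta$.

To code a probability measure, record the mass of each cell to accuracy $\delta^{1+d/2}$. Let $\mu_c$ be the conditional law on the cell, chosen arbitrarily if the mass is zero. Record the $z$-marginal of $y^\beta\mu_c$ by Step 1, with the same $\eta$. By (6) this determines the integral of every $P_\delta f$ within $C\delta$.

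Since $d-r\ge1$, both records have length per cell at most
$$C\log(2/\delta)+C\sum_\beta\big(2^{|\beta|}\sqrt\delta\big)^{-(d-r)}\le C\delta^{-(d-r)/2}.$$
Multiplying by the number of cells gives $C\delta^{-d+r/2}$. ∎

### 3.2 Flows

Let $\mathcal K$ be the set of flows $m$ with $m_0=\mu^N_0$ such that
$$\mathcal W(m_t,m_sP_{t-s})\le C_0\delta_k\qquad\text{for all }k\le K,\ s\in\mathcal T_k\cup\{0\},\ s\le t\le(s+2\tau_k)\wedge1. \tag{7}$$
In case (C) we impose only the initial condition.

**Lemma 6.** For $C_0$ large enough, the following hold.

(a) The flow of marginal laws of any controlled path with initial law $\frac1N\sum_i\delta_{\xi^i}$ belongs to $\mathcal K$.

(b) The empirical flow of any $N$ controlled paths, started at the $\xi^i$ and driven by the $W^i$, belongs to $\mathcal K$ with probability at least $1-C/N$.

(c) For $m,p\in\mathcal K$ and $k\le K$, we have $\rho(m,p)\le\max_{s\in\mathcal T_k}|m_s-p_s|_k+2C_0\delta_k$.

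*Proof.* Case (C) is immediate. In the other cases, fix a window in (7).

Let $\Delta$ be the difference between the first $d$ coordinates of a controlled path and the reference diffusion, lifted to $\mathbb R^d$ and started from the same point at time $s$ with the same noise. Its drift is bounded by $L$. Its diffusion coefficient $\Sigma$ satisfies $|\Sigma|\le L$ in case (A) and $|\Sigma|\le L|\Delta|$ in case (B$_r$). In both cases, BDG and Gronwall give $\|\sup|\Delta|\|_{L^8}\le C\delta_k$ on the window. This proves (a).

For (b), put $h_t=\frac1N\sum_i|\Delta^i_t|^2$. By Itô's formula, $h$ has drift at most $C(h+\delta_k^2)/\tau_k$. Since the $W^i$ are independent, its martingale part $I$ has bracket
$$\langle I\rangle=\frac4{N^2}\sum_i\int|(\Sigma^i)^{\mathsf T}\Delta^i|^2dt,\qquad\text{so that}\qquad \|\langle I\rangle\|_{L^2}\le C\delta_k^4/N .$$
By BDG and Markov's inequality, $\mathbb P(\sup|I|>\delta_k^2)\le CN^{-2}$. Outside this event, Gronwall's lemma gives $\sup h\le C\delta_k^2$.

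The reference diffusions are independent given the past at time $s$. By Lemma 4, their empirical flow is within $Ce_N\le C\delta_k$ of $\mu^N_sP_{t-s}$, except with probability $CN^{-2}$. There are at most $C\delta_K^{-2}\le CN$ windows, so (b) follows.

For (c), fix $t$. If $t<2\tau_k$, use (7) with $s=0$. Otherwise choose $s\in\mathcal T_k$ with $\tau_k\le t-s<2\tau_k$, and use (7) together with $P_{t-s}\mathcal L\subset\mathcal L_k$. ∎

By Lemmas 5 and 6(c) and by (5), for each $k\le K$ the set $\mathcal K$ has a $C_1\delta_k$-net $\mathcal K_k\subset\mathcal K$ with
$$\log|\mathcal K_k|\le C\delta_k^{-\kappa}.$$
For $k\ge1$, assign to each $m\in\mathcal K_k$ a *parent* $m'\in\mathcal K_{k-1}$ with $\rho(m,m')\le C_1\delta_{k-1}$.

### 3.3 Multipliers

Let $\mathcal B_k$ be the compact convex set of functionals
$$F(x)=\sum_{t\in\mathcal T_k}w_tf_t(x_t),\qquad f_t\in\mathcal L_k,\quad w_t\ge0,\quad\sum_tw_t\le1 .$$
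For a flow $m$, write $F(m)=\sum_tw_t\langle f_t,m_t\rangle$. Then
$$\max_{F\in\mathcal B_k}\big(F(p)-F(m)\big)=\max_{s\in\mathcal T_k}|p_s-m_s|_k .$$

To code $F$, round each $w_t$ up to a multiple of $1/|\mathcal T_k|$ and shrink $f_t$ so that $w_tf_t$ is unchanged. The new weights sum to at most 2, so they take at most $8^{|\mathcal T_k|}$ values. Then code each function by Lemma 5. This gives a $C\delta_k$-net $\mathcal N_k\subset\mathcal B_k$, for the uniform norm on $\mathcal C$, with
$$\log|\mathcal N_k|\le C\delta_k^{-\kappa}.$$
Fix also a $C\delta_k$-net $\mathcal L'_k\subset\mathcal L_k$ with $\log|\mathcal L'_k|\le CH_k$.

We next move test functions to the coarser grid. Let $k\ge1$, $t\in\mathcal T_k$ and $f\in\mathcal L'_k$. In cases (A) and (B$_r$), let $t^-$ be the last point of $\mathcal T_{k-1}\cup\{0\}$ strictly before $t$. Define functions $\phi_s$, for $t^-\le s\le t$, as follows.

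* In case (A), $\phi_s$ is the convolution of $f$ with a Gaussian of covariance $\delta_k^2I$. It does not depend on $s$.
* In case (B$_r$), $\phi_s=P_{t-s}f$.
* In case (C), set $t^-=t$ and $\phi_t=f$.

The $\phi_s$ are $C$-Lipschitz, $\|\phi_t-f\|_\infty\le C\delta_k$, and $\phi_{t^-}\in\mathcal L_{k-1}$. In case (B$_r$), the last property follows from $t-t^-\in\{\delta_k,2\delta_k\}$ and the semigroup law. Set
$$\Psi^{t,f}_s(x)=\mathbf 1_{s\ge t^-}\big(\phi_{s\wedge t}(x_{s\wedge t})-\phi_{t^-}(x_{t^-})\big).$$
This vanishes in case (C). In the other cases, every controlled path started at or before time $s$ satisfies, for $s'\ge s$,
$$\big|\mathbb E[\Psi^{t,f}_{s'}(X)\mid\mathcal F_s]-\Psi^{t,f}_s(X)\big|\le C\,\frac{\delta_k}{\tau_k}\,\big|[s,s']\cap[t^-,t]\big|,\qquad t-t^-\le4\tau_k. \tag{8}$$
In case (A), this is Itô's formula with $\|D^2\phi\|_\infty\le C/\delta_k$. In case (B$_r$), it follows from the bound $\mathbb E[|\Delta_{s'}|\mid\mathcal F_s]\le C(s'-s)$ for the coupling in Lemma 6.

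Now fix a representation of $F\in\mathcal N_k$, and approximate each $f_t$ by some $f'_t\in\mathcal L'_k$. Let $\phi^t$ be the family just constructed from $(t,f'_t)$. The functional $\sum_{t:\,t^->0}w_t\phi^t_{t^-}(x_{t^-})$ belongs to $\mathcal B_{k-1}$. Choose the *parent* $F'\in\mathcal N_{k-1}$ within $C\delta_k$ of it. Then, uniformly in $x\in\mathcal C$,
$$F(x)-F'(x)=\Psi^F_1(x)+\zeta^F(x_0)+O(\delta_k),\qquad \Psi^F=\sum_tw_t\Psi^{t,f'_t}. \tag{9}$$
Here $\zeta^F$ collects the terms with $t^-=0$.

A *node of level $k$* is a pair $\theta=(m,F)\in\mathcal K_k\times\mathcal N_k$. For $k\ge1$ its parent is $\theta'=(m',F')$. There are at most $\exp(C\delta_k^{-\kappa})$ nodes of level $k$. The nodes do not depend on any control.

## 4. The difficult inequality

### 4.1 A martingale inequality

Consider a filtration $(\mathcal G_j)_{0\le j\le J}$ and an adapted integrable array $Y=(Y^i_j)$, with $1\le i\le N$. Write $\partial_jY^i=\mathbb E[Y^i_{j+1}\mid\mathcal G_j]-Y^i_j$, and set
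$$G(Y)=\frac1N\sum_i(Y^i_J-Y^i_0),\qquad M(Y)=G(Y)-\frac1N\sum_{i,j}\partial_jY^i,\qquad Q(Y)=\frac1N\sum_{i,j}|\partial_jY^i|.$$
These are the averaged increment, its martingale part, and the averaged absolute drift. The next bound does not depend on $J$.

**Lemma 7.** Suppose that $|D^i_j|\le\eta$, and that $D^1_{j+1},\dots,D^N_{j+1}$ are conditionally independent given $\mathcal G_j$ for each $j$. Then for $0<\lambda\le\frac12$ and $z\ge0$,
$$\mathbb P\Big(|M(D)|>2\lambda Q(D)+\lambda\eta+\frac{\eta z}{\lambda N}\Big)\le2e^{-z}.$$

*Proof.* By scaling, take $\eta=1$. Put $y^i_j=\lambda\,\partial_jD^i/(1+\lambda D^i_j)$ and
$$Z_j=\prod_i\frac{1+\lambda D^i_j}{1+\lambda D^i_0}\exp\Big(-\sum_{l<j}y^i_l\Big).$$
We have $1+y^i_j>0$. Conditional independence gives
$$\mathbb E[Z_{j+1}\mid\mathcal G_j]=Z_j\prod_i(1+y^i_j)e^{-y^i_j}\le Z_j ,$$
so $\mathbb EZ_J\le1$.

For $|u|\le\frac12$ we have $u-u^2\le\log(1+u)\le u$ and $|(1+u)^{-1}-1|\le2|u|$. Hence
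$$\log Z_J\ge N\big(\lambda M(D)-\lambda^2-2\lambda^2Q(D)\big).$$
Apply Markov's inequality, and repeat the argument with $-D$. ∎

### 4.2 Decoupling

For a deterministic flow $m$ and a mean field control $\alpha$, let $X^{m,\alpha}$ solve the state equation with input $m$. Let $p^{m,\alpha}$ be its flow of marginals.

Compare it with the McKean–Vlasov solution $(X,\mu)$ for the same control. By (2), the function $h(t)=\mathbb E\|X-X^{m,\alpha}\|_t^2$ satisfies
$$h(t)\le C\int_0^t\big(\rho(m,p^{m,\alpha})^2+h(u)\big)\,du .$$
So $h(1)^{1/2}+\rho(m,\mu)\le C\rho(m,p^{m,\alpha})$. There is therefore a constant $\Lambda$ such that
$$U\le\mathbb E\,g(X^{m,\alpha},m)+\Lambda\rho(m,p^{m,\alpha})\qquad\text{for all }m,\alpha .$$
For $m\in\mathcal K_K$, Lemma 6(a) and (c) now give
$$U-C\delta_K\le\inf_\alpha\max_{F\in\mathcal B_K}\Big\{\mathbb E\big[g(X^{m,\alpha},m)+\Lambda F(X^{m,\alpha})\big]-\Lambda F(m)\Big\}.$$

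The laws of the $X^{m,\alpha}$ form a convex set, because $m$ is fixed and $\Theta$ can be used to mix controls. The expression in braces is affine in this law. It is also affine and continuous in $F$, which ranges over a compact convex set. Under these conditions the minimax theorem [F] allows us to exchange the infimum and the maximum.

Approximating a maximizer by a net element, we obtain $F_m\in\mathcal N_K$ such that
$$\mathbb E\big[g(X^{m,\alpha},m)+\Lambda F_m(X^{m,\alpha})\big]\ge U+\Lambda F_m(m)-C\delta_K\qquad\text{for all }\alpha. \tag{10}$$

### 4.3 Reduction to step systems

Take a partition $0=t_0<\dots<t_J=1$ containing $\mathcal T_K$. Take it so fine that every flow in $\bigcup_k\mathcal K_k$ moves by at most $\delta_K$ on each step. In a *step system*, on $[t_j,t_{j+1})$, particle $i$ uses an $\mathcal F_{t_j}$-measurable action and the input $\mu^N_{\cdot\wedge t_j}$.

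Along any partitions with mesh tending to zero, every control is a limit in $dt\otimes d\mathbb P$ measure of such step controls [K1, Lemma 3.2.6]. Stopping the input causes an error whose mean square is at most $C$ times the mesh. For fixed $N$, dominated convergence and Gronwall's lemma then show that the states converge in $L^2$, and so the costs converge.

It therefore suffices to prove that every step system has cost at least $U-C\delta_K$, with $C$ independent of the partition. Fix a step system and put $\mathcal G_j=\mathcal F_{t_j}$.

Given $\mathcal G_j$, the particles evolve independently during the next step. Their oscillations are conditionally sub-Gaussian at scale $C(t_{j+1}-t_j)^{1/2}$, since the coefficients are bounded. Multiplying conditional moment generating functions gives the following fact.

**(S)** Let $Y^i_j=\varphi_j(X^i)$, with $\varphi_j$ $C$-Lipschitz for $\|\cdot\|_{t_j}$. Suppose that $Y$ changes only during a fixed set of steps of total length $\tau$. Then $M(Y)$ is sub-Gaussian with variance proxy $C\tau/N$.

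### 4.4 One-particle problems

Let $\theta=(m,F)$ be a node of level $k$. A single particle starts at time $t_j$ with past $x$. At each time $t_l\ge t_j$ it chooses an action $a_l\in A$ and a flow $\nu_l\in\mathcal M$ with
$$\rho_{t_l}(\nu_l,m)\le2C_1\delta_k .$$
Both choices are Borel functions of its Brownian increments on $[t_j,t_l]$. During the next step it uses the action $a_l$ and the input $(\nu_l)_{\cdot\wedge t_l}$. Define
$$v^\theta_j(x)=\inf\mathbb E\big[g(X,m)+\Lambda F(X)\big],\qquad Y^{\theta,i}_j=v^\theta_j(X^i).$$
The set of strategies does not depend on $x$. By (2), the cost of each strategy is $C$-Lipschitz in $x$ for $\|\cdot\|_{t_j}$, and hence so is $v^\theta_j$. At each time $t$, every permitted input is within $C\delta_k$ of $m$ for $\rho_t$.

We need three properties.

**Nonnegative drift.** Almost surely,
$$\partial_jY^{\theta,i}\ge0\qquad\text{on the event }\{\rho_{t_j}(\mu^N,m)\le2C_1\delta_k\}. \tag{11}$$
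To see this, split $\mathcal C$ into countably many Borel sets of diameter at most $\varepsilon$. In each set, choose a strategy from time $t_{j+1}$ that is $\varepsilon$-optimal at one point. It is then $C\varepsilon$-optimal on the whole set.

Append these strategies to any permitted first step and let $\varepsilon\to0$. This shows that $v^\theta_j(x)$ is at most the mean of $v^\theta_{j+1}$ after that step. On the event in (11), the step taken by particle $i$ is permitted, which proves (11).

**Initial value.** Let $\theta=(m,F_m)$ have level $K$. Replacing the inputs of a strategy by $m$ changes its cost by at most $C\delta_K$. Choosing a strategy for each distinct initial point defines a mean field control. So (10) gives
$$\frac1N\sum_iY^{\theta,i}_0\ge U+\Lambda F_m(m)-C\delta_K. \tag{12}$$

**Comparison with the parent.** For $\theta$ of level $k\ge1$, define $D^\theta$ by
$$Y^{\theta,i}_j-Y^{\theta',i}_j=D^{\theta,i}_j+\Lambda\Psi^F_{t_j}(X^i)+\Lambda\zeta^F(\xi^i). \tag{13}$$
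Write $\Psi^\theta$ for the array $(\Psi^F_{t_j}(X^i))$. Then
$$|D^{\theta,i}_j|\le C\delta_k,\qquad Q(\Psi^\theta)\le C\delta_k. \tag{14}$$
The second bound follows by summing (8).

For the first, take a strategy for either node. Use its actions for the other node, always choosing that node's own flow. By (2), the two states are within $C\delta_k$ in $L^2$. By (9) and the Lipschitz bounds, the cost for $\theta$ minus the cost for $\theta'$ equals
$$\Lambda\,\mathbb E\Psi^F_1(X)+\Lambda\zeta^F(x_0)+O(\delta_k).$$
By (8), $\mathbb E\Psi^F_1(X)=\Psi^F_{t_j}(x)+O(\delta_k)$. Taking infima in both directions proves (14).

### 4.5 Chaining

Define $\mathcal E_0=\max_\theta|M(Y^\theta)|$, where the maximum is over nodes of level 0. For $1\le k\le K$, define
$$\mathcal E_k=\max_{\theta\text{ of level }k}\Big[\big(|M(D^\theta)|-2\lambda_kQ(D^\theta)\big)_++\Lambda|M(\Psi^\theta)|\Big],$$
and put $\mathcal E=\sum_{k=0}^K\mathcal E_k$. We claim that
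$$\mathbb E\,\mathcal E\le C\delta_K. \tag{15}$$

There are at most $C$ nodes of level 0, so (S) gives $\mathbb E\,\mathcal E_0\le CN^{-1/2}$.

For $k\ge1$, apply Lemma 7 to each $D^\theta$ and take a union bound. The maximum of the first term in $\mathcal E_k$ has mean at most
$$C\delta_k\Big(\lambda_k+\frac{\delta_k^{-\kappa}}{\lambda_kN}\Big)\le C\delta_k\lambda_k .$$

For the second term, linearity of $M$ and (9) give
$$|M(\Psi^\theta)|\le\max_{t\in\mathcal T_k,\ f\in\mathcal L'_k}|M(\Psi^{t,f})| .$$
This maximum has at most $\exp(CH_k)$ terms. By (S) and (5), its mean is at most $C(\tau_kH_k/N)^{1/2}\le C\delta_k\lambda_k$. Summing over $k$ and using (4) proves (15).

The rest of the argument is pathwise, on the event $\{\mu^N\in\mathcal K\}$. Choose $m\in\mathcal K_K$ within $C_1\delta_K$ of $\mu^N$. Put $\theta_K=(m,F_m)$, and let $\theta_{K-1},\dots,\theta_0$ be its successive parents. The flow of $\theta_k$ is within $C_1\sum_{l\ge k}\delta_l\le2C_1\delta_k$ of $\mu^N$.

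Write $G_k,M_k,Q_k$ for $G,M,Q$ evaluated at $Y^{\theta_k}$. These quantities are computed for each fixed node first, and the random node is substituted afterwards. By (11), all the drifts involved are nonnegative, so
$$G_k=M_k+Q_k. \tag{16}$$
By (13) and (14), $Q(D^{\theta_k})\le Q_k+Q_{k-1}+C\delta_k$. The same two formulas give
$$|G_k-G_{k-1}|\le C\delta_k+\mathcal E_k, \tag{17}$$
$$|M_k-M_{k-1}|\le\mathcal E_k+2\lambda_k(Q_k+Q_{k-1}+C\delta_k). \tag{18}$$

Suppose that $G_K\le0$, and put $M^*=\max_k|M_k|$. Summing (17) from $k+1$ to $K$ gives $G_k\le C\delta_k+\mathcal E$. By (16),
$$Q_k\le C\delta_k+\mathcal E+M^*.$$
Insert this in (18), sum over $k$, and use (4):
$$M^*\le\mathcal E+\sum_{k=1}^K2\lambda_k\big(C\delta_k+2\mathcal E+2M^*\big)\le C\delta_K+\tfrac75\,\mathcal E+\tfrac25M^* .$$
Thus $M^*\le C(\delta_K+\mathcal E)$. Since $G_K\ge M_K$, we obtain
$$G_K\ge-C(\delta_K+\mathcal E). \tag{19}$$
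This bound also holds trivially when $G_K>0$.

Finally, $Y^{\theta_K,i}_J=g(X^i,m)+\Lambda F_m(X^i)$ and $\rho(\mu^N,m)\le C_1\delta_K$. By (12) and (19),
$$\frac1N\sum_ig(X^i,\mu^N)\ \ge\ \frac1N\sum_iY^{\theta_K,i}_J-\Lambda F_m(m)-C\delta_K\ \ge\ U-C(\delta_K+\mathcal E).$$

By (3), Lemma 6(b) and Cauchy–Schwarz, the event $\{\mu^N\notin\mathcal K\}$ contributes an error of at most $CN^{-1/2}$. Taking expectations and using (15), the step system has cost at least $U-C\delta_K$.

Hence $U\le V^N+CN^{-1/\kappa}$. Together with Section 2, this proves Theorem 1. ∎

## 5. Optimality

### 5.1 The cases with $\kappa=d$

For (B$_2$) and (C) we use the quantization obstruction of [DDJ]. Take $n=d$, $A=[0,1]^d$, $b=a$, any constant $\varsigma$ of rank at least two, and
$$\xi^i=0,\qquad g(x,m)=\mathcal W(m_1,\mathrm{Leb}).$$
A control that is constant in time and uniformly distributed on $A$ gives $U=0$. Balls of radius $cN^{-1/d}$ around $N$ points cover at most half of the torus, so $V^N\ge c'N^{-1/d}$.

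### 5.2 The cases with $\kappa>d$

Here the particles use their empirical flow to transmit about $N$ bits concerning their own noise. A deterministic flow cannot do this.

Take $n=d+1$. The last coordinate is an uncontrolled Brownian motion. The first $d$ coordinates $X'$ are driven by an independent Brownian motion $W'$, as follows.

* In case (A), $dX'=\sqrt{2\alpha}\,dW'$ with $\alpha\in[\frac12,2]$.
* In case (B$_r$) with $r\le1$, $dX'=\alpha\,dt+\sqrt2\,\Pi\,dW'$ with $|\alpha|\le1$. Here $\Pi$ projects onto the first $r$ coordinates.

**Step 1: many separated flows.** Let $\varepsilon$ be a negative power of 4. Tile $[\frac12,1]\times\mathbb T^d$ by equal boxes:

* in case (A), the time side is $\varepsilon^2$ and all space sides are $\varepsilon$;
* in case (B$_r$), the time side is $\varepsilon$, the first $r$ space sides are $\sqrt\varepsilon$, and the others are $\varepsilon$.

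In both cases there are $E=\frac12\varepsilon^{-\kappa}$ boxes.

Fix a nonzero $\chi\in C_c^\infty((0,1)^{1+d})$, and let $\chi_q$ be its copy on the box $q$, with rescaled arguments. For $s\in\{\pm1\}^E$ put $\Phi=\eta\sum_qs_q\chi_q$, where $\eta>0$ is a small constant. Define
$$\text{(A):}\qquad p^s=1+\varepsilon^2\Delta\Phi,\qquad a^s=\frac{1+\varepsilon^2\partial_t\Phi}{p^s};$$
$$\text{(B}_r\text{):}\qquad p^s=1+\varepsilon\,\partial_d\Phi,\qquad a^s=\frac{\varepsilon(\Delta_r\Phi-\partial_t\Phi)}{p^s}\,\mathbf e_d .$$
Here $\Delta_r$ is the Laplacian in the first $r$ variables, and $\mathbf e_d$ is the last basis vector of $\mathbb R^d$.

For $\eta$ small, independently of $\varepsilon$, each $p^s_t$ is a probability density and $a^s$ is a smooth $A$-valued feedback. Direct differentiation gives, respectively,
$$\partial_tp^s=\Delta(a^sp^s),\qquad \partial_tp^s=\Delta_rp^s-\operatorname{div}(a^sp^s).$$
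So $p^s$ is the flow produced by $a^s$ from the uniform law. On $[0,\frac12]$ the feedback does not depend on $s$.

The function $p^s_t-p^{s'}_t$ is $C/\varepsilon$-Lipschitz. Using it as a test function and integrating in time gives
$$\rho(p^s,p^{s'})\ge c\,\varepsilon\iint|p^s-p^{s'}|^2\ge c'\varepsilon\,\frac{\#\{q:s_q\ne s'_q\}}{E}.$$
In the same way, $\rho(p^s,\mathrm{Leb})\ge c\varepsilon$. Also $\rho(p^s,\mathrm{Leb})\le C\varepsilon$, because $p^s-1$ is the divergence of a field bounded by $C\varepsilon$.

By the Gilbert–Varshamov bound, for $E\ge8$ there are at least $2^{E/8}$ sign vectors with pairwise Hamming distance at least $E/8$. Let $l$ be the largest integer with $B:=l^{d+2}\le E/8$. Then $B\asymp\varepsilon^{-\kappa}$, and $l\le1/\varepsilon$ because $\kappa\le d+2$. Select $2^B$ of these vectors and index them by $w\in\{\pm1\}^B$.

Do this for each $\varepsilon_j=R^{-j}$, $j\ge1$, where $R$ is a large power of 4. We obtain integers $l_j,B_j$ and flows $p^{j,w}$. For a small $c_1>0$, the balls of radius $c_1\varepsilon_j$ around the $p^{j,w}$ are pairwise disjoint. For equal $j$ this follows from the Hamming separation. For different $j$ it follows from the distances to the uniform flow.

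**Step 2: the cost.** Split $[0,\frac12]$ into $d+2$ equal intervals. Normalize the increments of the last coordinate over these intervals and apply the Gaussian distribution function to each. This defines a Lipschitz map $Z:\mathcal C\to[0,1]^{d+2}$. Under every control, $Z(X)$ is uniform.

Fix a nonzero Lipschitz function $\psi$ on $[0,1]^{d+2}$ that has mean zero, vanishes on the boundary, and satisfies $|\psi|\le1$. Split the cube into $B_j$ subcubes of side $1/l_j$. Let $\psi_{j,w}$ equal, on the $q$-th subcube, $w_q$ times the copy of $\psi$ with rescaled arguments. Define
$$g(x,m)=\sum_{j,w}\big(c_1\varepsilon_j-\rho(m,p^{j,w})\big)_+\,\psi_{j,w}(Z(x)).$$

For each $m$, at most one term is nonzero. Hence $g$ is 2-Lipschitz in $m$. It is Lipschitz in $x$ because $\varepsilon_jl_j\le1$. So (H) holds, with data independent of $N$.

In the mean field problem the flow is deterministic and each $\psi_{j,w}(Z(X))$ has mean zero. Therefore $U\equiv0$.

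**Step 3: a good particle control.** Given a large $N$, let $j$ be the least index with $B_j\ge N$. Then $\varepsilon_j\asymp N^{-1/\kappa}$. Draw the first $d$ coordinates of the initial points independently and uniformly in $[0,1]^d$, and set the last coordinates to zero.

Up to time $\frac12$, use the feedback common to all the flows. At time $\frac12$, choose $w$ to minimize
$$T_w=\frac1N\sum_i\psi_{j,w}(Z(X^i)).$$
From then on, give every particle the feedback that produces $p^{j,w}$.

For the minimizing $w$, every subcube contributes a nonpositive amount to $T_w$. Counting only the particles that are alone in their subcube,
$$\mathbb E\min_wT_w\le-\|\psi\|_{L^1}(1-1/B_j)^{N-1}\le-\|\psi\|_{L^1}/e .$$

The vector $w$ depends only on the last coordinates. Conditionally on them, the processes $\pi X^i$ are independent with common flow $p^{j,w}$. Lemma 4 gives $\mathbb E\rho(\mu^N,p^{j,w})\le Ce_N$. Since $g(x,p^{j,w})=c_1\varepsilon_j\psi_{j,w}(Z(x))$,
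$$\mathbb E\,\frac1N\sum_ig(X^i,\mu^N)\le-c\,\varepsilon_j+Ce_N .$$

In the present cases $e_N=o(N^{-1/\kappa})$. So for all large $N$, some deterministic initial configuration satisfies
$$V^N(\boldsymbol\xi)\le-c'N^{-1/\kappa},\qquad U(\boldsymbol\xi)=0 .$$
This proves Theorem 2. ∎
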